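\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\newenvironment{demo}[1]{%
  \trivlist
  \item[\hskip\labelsep {\it #1.}]
}{%
\hfill\qedsymbol
  \endtrivlist
}

\newcommand\Comp{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cL{\mathcal{L}}
\newcommand\frakm{\mathfrak{m}}
\newcommand\tp{\widetilde{\partial}}
\newcommand\ep{\varepsilon}

\allowdisplaybreaks

\title{On the Giambelli Identities Needed\\ to Characterize KP Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We ask which Giambelli identities are needed to characterize tau functions of the KP hierarchy
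when the identities are imposed on the expansion coefficients around every point.
The identities for two-row partitions are known to suffice,
and about $n^2/2$ of them involve only the first $n$ variables.
We reduce this number to $2n+o(n)$, whether or not the tau function vanishes at the origin.
The constant $2$ is optimal for two-row partitions, and linear growth is optimal for arbitrary partitions.
We also prove that a series satisfying all but finitely many Giambelli identities
is a tau function or a polynomial.
\end{abstract}

\section{Introduction}

In Sato's theory \cite{SS} a formal power series in $x=(x_1,x_2,\dots)$ is written in terms of Schur functions,
$$
\tau(x)=\sum_\lambda \xi_\lambda s_\lambda(x),
$$
and the KP hierarchy becomes a system of algebraic equations for the coefficients.
When $\xi_\emptyset=1$, one may take for this system the Giambelli formulas
$\xi_\lambda=\det(\xi_{(\alpha_i|\beta_j)})$,
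one for each partition $\lambda=(\alpha_1,\dots,\alpha_r|\beta_1,\dots,\beta_r)$ in Frobenius notation \cite{EH}.
Nakayashiki, Okada and Shigyo \cite{NOS} extended this to series vanishing at the origin.
Give $x_n$ the weight $n$, and suppose that the part of lowest weight of $\tau$ is $s_\mu$,
where $\mu=(\gamma|\delta)=(\gamma_1,\dots,\gamma_s|\delta_1,\dots,\delta_s)$.
They proved that $\tau$ solves the KP hierarchy if and only if
\begin{equation}
\label{eq:NOS}
\xi_\lambda=(-1)^s\det
\begin{pmatrix}
\big(\xi_{(\alpha_i,\gamma|\beta_j,\delta)}\big)_{r\times r}
&
\big(\xi_{(\alpha_i,\gamma\setminus\gamma_j|\delta)}\big)_{r\times s}
\\[2pt]
\big(\xi_{(\gamma|\beta_j,\delta\setminus\delta_i)}\big)_{s\times r}
&
O
\end{pmatrix}
\end{equation}
for every $\lambda$.
Here $\xi_{(\alpha|\beta)}$ is extended skew-symmetrically in $\alpha$ and in $\beta$.
The underlying determinant identity was generalized by Okada \cite{O}.
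The system (\ref{eq:NOS}) changes with $\mu$, and it needs a separate equation
for every coefficient of weight greater than $|\mu|$ that is not an entry of the matrix.

In this paper we look for a small system that works for all $\mu$ at once.
For this purpose we let the center of the expansion move:
$$
\tau(x+y)=\sum_\lambda \xi_\lambda(x)s_\lambda(y),
\qquad
\xi_\lambda(x)=s_\lambda(\tp)\tau(x),
$$
where $\tp=(\partial_1,\partial_2/2,\partial_3/3,\dots)$ and $\partial_n=\partial/\partial x_n$.
By the \emph{Giambelli identity for $\lambda$} we mean the differential equation
\begin{equation}
\label{eq:G}
\tau(x)^{r-1}\xi_\lambda(x)=\det\left(\xi_{(\alpha_i|\beta_j)}(x)\right)_{1\le i,j\le r}.
\end{equation}
It is required to hold identically in $x$, so it stands for infinitely many relations among the numbers $\xi_\lambda$.
It is trivial unless the rank $p(\lambda)=r$ is at least $2$, and it is a three-term bilinear equation when $r=2$.

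Throughout, $\Lambda$ denotes a set of partitions of rank at least $2$.
We call $\Lambda$ \emph{complete} if every series satisfying (\ref{eq:G}) for all $\lambda\in\Lambda$
solves the KP hierarchy.
The equation (\ref{eq:G}) contains derivatives only in $x_1,\dots,x_h$, where $h=\alpha_1+\beta_1+1$.
We therefore measure the size of $\Lambda$ by
$$
N_\Lambda(n)=\#\{\lambda\in\Lambda:\alpha_1+\beta_1+1\le n\}.
$$

The closest earlier result is due to Takasaki and Takebe \cite[Appendix~B]{TT}, see also \cite{T}.
They showed that the differential Fay identity of Adler and van Moerbeke \cite{AvM} is equivalent to the hierarchy.
Its coefficients are the Giambelli identities for the two-row partitions $(a,b)$, $a\ge b\ge2$.
These partitions thus form a complete set, with $N_\Lambda(n)=\binom{n-1}{2}$.
The form of the hierarchy given by Dubrovin and Natanzon \cite{DN}, which is used in \cite{NZ,B},
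also has one equation for each pair $a\ge b\ge 2$.
Karp and Purbhoo \cite{KaPu} used translation in $x_1$ to reduce the Pl\"ucker relations
to single-column relations, which are still indexed by arbitrary partitions.
The well-known Hirota equations $(D_1D_n-2h_{n+1}(\widetilde D))\tau\cdot\tau=0$ form a family of linear size,
but they do not imply the hierarchy (Remark~\ref{rem:Hirota}).

We find that almost all two-row identities are redundant.
Let us say that a partition of rank $r\ge2$ is \emph{$m$-balanced} if $\alpha_i+\beta_{r+1-i}+1=m$ for all $i$.
Examples are $(m,m)$ and $(m,2,1^{m-2})$.

\begin{theorem}
\label{thm:main}
Suppose that $\Lambda$ has the following three properties.
\begin{enumerate}
\item[(A)]
It contains $(n,2)$ for every $n\ge2$.
\item[(B)]
It contains an $m$-balanced partition of rank $2$ for every $m\ge3$.
\item[(C)]
For every pair $3\le m<j$ there is an integer $k\ge1$ such that $\Lambda$ contains
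$$
(jk,m),\ (jk+1,m),\ \dots,\ (jk+k-1,m).
$$
\end{enumerate}
Then the following conditions on a nonzero formal power series $\tau$ are equivalent:
\begin{enumerate}
\item[(i)]
$\tau$ solves the KP hierarchy.
\item[(ii)]
The identity (\ref{eq:G}) holds for every $\lambda\in\Lambda$.
\end{enumerate}
In particular, if the part of lowest weight of $\tau$ is $s_\mu$,
then (ii) is equivalent to the whole system (\ref{eq:NOS}).
\end{theorem}

Taking $k=1$ throughout gives the theorem of Takasaki and Takebe.
However, $k$ may depend on $m$ and $j$ in any way,
and when it grows quickly the partitions in (C) have density zero.
This leads to the following bounds.

\begin{theorem}
\label{thm:count}
\begin{enumerate}
\item[(1)]
A complete set of two-row partitions contains $(n,2)$ and $(n,n)$ for all $n\ge2$,
so $N_\Lambda(n)\ge 2n-5$ for $n\ge3$.
There is a complete set of two-row partitions with $N_\Lambda(n)=2n+o(n)$.
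\item[(2)]
Every complete set contains an $m$-balanced partition for all $m\ge2$,
so $N_\Lambda(n)\ge\lfloor (n-1)/2\rfloor$.
There is a complete set with $N_\Lambda(n)=3n/2+o(n)$.
\end{enumerate}
\end{theorem}

The linear bound cannot be reached by deriving the missing identities as linear combinations
of derivatives of the given ones.
We determine all sets $\Lambda$ that generate the differential ideal of the hierarchy (Theorem~\ref{thm:ideal}),
and each of them has $N_\Lambda(n)\ge\lfloor (n-1)^2/4\rfloor$.
What happens in Theorem~\ref{thm:main} is that a \emph{power} of a missing identity follows from the others.

The last result shows that, for non-polynomial series, any finite set of identities may be left out.
This includes the KP equation itself, which is the case $\lambda=(2,2)$.

\begin{theorem}
\label{thm:cofinite}
A nonzero formal power series satisfies (\ref{eq:G}) for all but finitely many $\lambda$
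if and only if it solves the KP hierarchy or is a polynomial.
For the ``only if'' part it suffices to consider partitions of rank at most $3$.
\end{theorem}

Section~2 describes the differential ideal of the hierarchy and the generating function of the two-row identities.
We prove Theorem~\ref{thm:main} in Section~3 and Theorem~\ref{thm:count} in Section~4,
where we also state what remains open.
Theorem~\ref{thm:cofinite} is proved in Section~5.

\section{KP hierarchy and Giambelli identities}

We first fix notation and put the identities (\ref{eq:G}) into a differential ring.
We then rewrite those for two-row partitions in the form needed in Section~3.

A series $\tau\in\Comp[[x]]$ solves the KP hierarchy if it satisfies the bilinear equation \cite{DJKM}
\begin{equation}
\label{eq:KP}
\operatorname{Res}_k\,\tau(x-y-[k^{-1}])\,\tau(x+y+[k^{-1}])\exp\Big(-2\sum_{j\ge1}y_jk^j\Big)=0,
\end{equation}
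where $[z]=(z,z^2/2,z^3/3,\dots)$.
We always assume $\tau\ne0$, and we write $K$ for the fraction field of $\Comp[[x]]$.

Let $S=\Comp[p_1,p_2,\dots]$ be the ring of symmetric functions and $S_+$ the ideal generated by the $p_n$.
For $f\in S$, the operator $f(\tp)$ is obtained by replacing $p_n$ with $\partial_n$.
We write $h_n$ and $e_n$ for the complete and elementary symmetric functions,
and we use the Jacobi--Trudi, Giambelli, Pieri and Murnaghan--Nakayama formulas as in \cite[Chapter~I]{Mac}.

The following is a known consequence of the case $\mu=\emptyset$ of (\ref{eq:NOS}).
We include the argument because $\tau(0)$ may vanish.

\begin{prop}
\label{prop:all}
The series $\tau$ solves the KP hierarchy if and only if (\ref{eq:G}) holds for all $\lambda$.
\end{prop}

\begin{demo}{Proof}
Regard $\tau(x+y)/\tau(x)$ as a series in $y$ with coefficients in $K$.
Its constant term is $1$, and it satisfies the bilinear equation if and only if $\tau$ does.
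Both the bilinear equation and the Giambelli formulas are systems of polynomial equations over $\mathbb{Q}$
in the Schur coefficients.
For series over $\Comp$ with constant term $1$ they are equivalent, by \cite{EH} or \cite[Theorem~1.1]{NOS}.
The field $K$ has the cardinality of the continuum, so it embeds in $\Comp$ as an abstract field.
Hence the two systems are equivalent over $K$ as well.
\end{demo}

\subsection{The differential ideal}

Let $\cA$ be the polynomial ring over $\Comp$ in variables $\eta_\lambda$ of weight $|\lambda|$, for $\lambda\ne\emptyset$.
Put $\eta_\emptyset=1$, and let $\eta:S\to\cA$ be the linear map with $\eta(s_\lambda)=\eta_\lambda$.
Define derivations $\partial_n$ of $\cA$ by
\begin{equation}
\label{eq:der}
\partial_n\eta(f)=\eta(p_nf)-\eta(p_n)\eta(f)\qquad(f\in S).
\end{equation}
For any $\tau$, the substitution $\eta_\lambda\mapsto\xi_\lambda(x)/\tau(x)$ is a homomorphism $\cA\to K$
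that commutes with the $\partial_n$.
Once $\tau$ is fixed, we use the same symbol for an element of $\cA$ and for its image.
Put
$$
A_{a,b}=\eta_{(a|b)},\qquad
d_\lambda=\det\left(A_{\alpha_i,\beta_j}\right)_{1\le i,j\le r},\qquad
g_\lambda=\eta_\lambda-d_\lambda .
$$
Then (\ref{eq:G}) says that $g_\lambda=0$ in $K$.
Let $J\subset\cA$ be the ideal generated by all $g_\lambda$.
The quotient $\cA/J$ is the polynomial ring in the $A_{a,b}$.

\begin{lemma}
\label{lem:stable}
The ideal $J$ is stable under every $\partial_n$.
\end{lemma}

\begin{demo}{Proof}
Let $P\in J$, and let $\tau$ be a solution with $\tau(0)=1$.
By Proposition~\ref{prop:all} the image of $P$ in $K$ is zero, and hence so is the image of $\partial_nP$.
Setting $x=0$, we see that $\partial_nP$ vanishes at $\eta_\lambda=\xi_\lambda$.
The hook coefficients $\xi_{(a|b)}$ of such a solution can be chosen freely,
and the other coefficients are given by the Giambelli formulas.
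Therefore $\partial_nP\in J$.
\end{demo}

Let $J_\Lambda\subset J$ be the smallest ideal that contains $g_\lambda$ for $\lambda\in\Lambda$
and is stable under all $\partial_n$.
For $k\ge4$ we define a graph $\Gamma_k(\Lambda)$ on the vertices $1,2,\dots,\lfloor k/2\rfloor$.
Each $\lambda\in\Lambda$ with $p(\lambda)=2$ and $|\lambda|=k$ gives one edge, which joins
$$
\alpha_2+\beta_2+1
\qquad\text{and}\qquad
\min(\alpha_1+\beta_2+1,\ \alpha_2+\beta_1+1).
$$

\begin{theorem}
\label{thm:ideal}
The ideals $J_\Lambda$ and $J$ agree in all weights $\le n$
if and only if $\Gamma_k(\Lambda)$ is connected for $4\le k\le n$.
\end{theorem}

\begin{demo}{Proof}
Let $I\subset S$ be the span of the $s_\lambda$ with $p(\lambda)\ge2$, which is an ideal by the Pieri rule.
Let $I_\Lambda$ be the ideal generated by the $s_\lambda$ with $\lambda\in\Lambda$.
Let $\frakm\subset\cA$ be the ideal generated by the variables,
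and let $L:\frakm\to S_+$ be the linear map with $L(\eta_\lambda)=s_\lambda$ and $L(\frakm^2)=0$.
Then $L(g_\lambda)=s_\lambda$ for $p(\lambda)\ge2$, and $L(\partial_jP)=p_jL(P)$ by (\ref{eq:der}).
Hence $L(J)=I$ and $L(J_\Lambda)=I_\Lambda$.

Modulo $\frakm J$, every element of $J$ is a linear combination of the $g_\lambda$,
so the kernel of $L$ on $J$ is $\frakm J$.
By induction on the weight, $J_\Lambda$ and $J$ agree in weights $\le n$ if and only if $I_\Lambda$ and $I$ do.
By a second such induction, this holds if and only if the $s_\lambda$ with $\lambda\in\Lambda$
span $I/S_+I$ in weights $\le n$.

Next we compute $I/S_+I$.
Modulo the elements $s_{(a,b)}=h_ah_b-h_{a+1}h_{b-1}$ with $a\ge b\ge2$,
every monomial of weight $k\ge1$ in $h_1,h_2,\dots$ reduces to one of the $k$ monomials $h_{k-i}h_1^i$, $0\le i<k$.
There are $k$ hooks of size $k$, so $S/I$ has dimension $k$ in weight $k$.
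It follows that the $s_{(a,b)}$ generate $I$.

The Giambelli formula gives $s_\lambda\in S_+^{p(\lambda)}$.
In particular $S_+I\subset S_+^3$, and there is a natural map $I/S_+I\to S_+^2/S_+^3$.
In weight $k$ its target has the basis $f_i=h_ih_{k-i}$, $1\le i\le\lfloor k/2\rfloor$.
The elements $s_{(k-b,b)}$ span its source and have the linearly independent images $f_b-f_{b-1}$.
So the map identifies the weight $k$ part of $I/S_+I$ with the hyperplane $\{\sum c_if_i:\sum c_i=0\}$.

If $p(\lambda)\ge3$, the image of $s_\lambda$ is zero.
If $p(\lambda)=2$, then $s_{(a|b)}\equiv(-1)^bh_{a+b+1}\bmod S_+^2$ gives
$$
s_\lambda\equiv\pm\left(h_{\alpha_1+\beta_1+1}h_{\alpha_2+\beta_2+1}
-h_{\alpha_1+\beta_2+1}h_{\alpha_2+\beta_1+1}\right)\mod S_+^3 .
$$
This is $\pm(f_i-f_j)$, where $\{i,j\}$ is the edge of $\lambda$.
Such vectors span the hyperplane exactly when the graph is connected.
\end{demo}

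\begin{corollary}
\label{cor:ideal}
\begin{enumerate}
\item[(1)]
The set of two-row partitions satisfies $J_\Lambda=J$, and it is complete.
\item[(2)]
If $\lambda$ is $m$-balanced of rank $2$, then $g_{(m,m)}$ belongs to the differential ideal
generated by $g_\lambda$ and the $g_{(a,b)}$ with $2\le b<m$.
\item[(3)]
If $J_\Lambda=J$, then $N_\Lambda(n)\ge\lfloor(n-1)^2/4\rfloor$.
\end{enumerate}
\end{corollary}

\begin{demo}{Proof}
The edge of $(a,b)$ joins $b-1$ and $b$.
Together with Proposition~\ref{prop:all} this gives (1), and so recovers the theorem of \cite{TT}.

In (2), the partitions $(a,b)$ with $b<m$ connect $\Gamma_k$ for $k<2m$,
and they connect the vertices $1,\dots,m-1$ of $\Gamma_{2m}$.
The partition $\lambda$ has size $2m$, and its edge joins $m$ to a smaller vertex.
Now apply Theorem~\ref{thm:ideal} with $n=2m$.

In (3), $\Lambda$ has at least $\lfloor k/2\rfloor-1$ members of size $k$.
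Those with $k\le n+1$ are counted by $N_\Lambda(n)$,
and $\sum_{k=4}^{n+1}(\lfloor k/2\rfloor-1)=\lfloor(n-1)^2/4\rfloor$.
\end{demo}

\subsection{Two-row identities}

Fix $\tau$.
The shift $x\mapsto x+[z]$ is the ring homomorphism
$$
T_z=\exp\Big(\sum_{n\ge1}\frac{z^n}{n}\partial_n\Big)=\sum_{n\ge0}z^nh_n(\tp):K\longrightarrow K[[z]].
$$
Derivations and shifts act coefficientwise on series in auxiliary variables $z,u,v$.
Put
$$
w(z)=\frac{T_z\tau}{\tau}=\sum_{a\ge0}w_az^a,
\qquad
q(z)=\frac{\partial_1w(z)}{w(z)}=\sum_{a\ge1}q_az^a .
$$
Thus $w_a=\eta(h_a)$. We also put
$$
\widetilde w_a=\eta(h_1h_a-h_{a+1})=\partial_1w_a+w_1w_a-w_{a+1},
$$
which equals $\eta_{(a,1)}$ for $a\ge1$ and $0$ for $a=0$.
For $a,c\ge0$ define
$$
M_{a,c}=\eta(h_ah_{c+1}-h_{a+1}h_c)-\widetilde w_aw_c+w_a\widetilde w_c .
$$
Since $(a,c+1)=(a-1,c-1|1,0)$ for $a>c\ge1$, we have
\begin{equation}
\label{eq:Mac}
M_{a,c}=-M_{c,a},\qquad M_{a,0}=0,\qquad M_{a,c}=g_{(a,c+1)}\quad(a>c\ge1).
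\end{equation}

\begin{prop}
\label{prop:Fay}
The series $M(z,u)=\sum_{a,c}M_{a,c}z^au^c$ is given by
\begin{equation}
\label{eq:Fay}
M(z,u)=\Big(\frac1u-\frac1z\Big)\Big(\frac{T_zT_u\tau}{\tau}-w(z)w(u)\Big)
+w(z)\partial_1w(u)-w(u)\partial_1w(z).
\end{equation}
\end{prop}

\begin{demo}{Proof}
Write $W=T_zT_u\tau/\tau$.
The generating function of $\eta(h_ah_{c+1}-h_{a+1}h_c)$ is $(W-w(z))/u-(W-w(u))/z$.
That of $\widetilde w_a$ is $\partial_1w(z)+w_1w(z)-(w(z)-1)/z$.
Substituting both into the definition of $M_{a,c}$ gives (\ref{eq:Fay}).
\end{demo}

The equation $M=0$ is the differential Fay identity.
We need two other forms of (\ref{eq:Fay}).
Since $T_zT_u\tau/\tau=w(u)T_uw(z)$, we have
\begin{equation}
\label{eq:linear}
M(z,u)=w(u)\Big[\Big(\frac1u-\frac1z\Big)(T_u-1)-\partial_1+q(u)\Big]w(z).
\end{equation}
For the second form, put
\begin{gather*}
Q(z,u)=(T_u-1)\log w(z)=\log\frac{\tau\cdot T_zT_u\tau}{T_z\tau\cdot T_u\tau},
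\qquad
P(z,u)=1+zu\,\frac{q(z)-q(u)}{z-u},
\\
\Phi(z,u)=Q(z,u)-\log P(z,u).
\end{gather*}
The series $\Phi$ is symmetric and lies in $zuK[[z,u]]$, and (\ref{eq:Fay}) becomes
\begin{equation}
\label{eq:mult}
zu\,M(z,u)=(z-u)\,w(z)w(u)P(z,u)\left(e^{\Phi(z,u)}-1\right).
\end{equation}
The equations $M=0$ in the form (\ref{eq:linear}) are the auxiliary linear problem of \cite{SS,TT,T},
and $\Phi=0$ is the form of the hierarchy used in \cite{NZ}.
Below we use these expressions when $M$ is not yet known to vanish.

\begin{remark}
\label{rem:Hirota}
Let $\tau=\exp(9x_3^2-8x_2x_4)$.
Then $\partial_1\tau=0$ and $\tau(x+[z])\tau(x-[z])=\tau(x)^2$,
so $(D_1D_n-2h_{n+1}(\widetilde D))\tau\cdot\tau=0$ for all $n\ge1$.
Here the $D_n$ are Hirota derivatives and $\widetilde D=(D_1,D_2/2,\dots)$.
However, $P=1$ and $\Phi=-z^2u^2(z-u)^2\ne0$, so $\tau$ is not a solution of the hierarchy.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

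The implication (i) $\implies$ (ii) follows from Proposition~\ref{prop:all},
and the last assertion then follows from \cite[Theorem~1.1]{NOS} once (ii) $\implies$ (i) is known.
We prove (ii) $\implies$ (i) by induction on the length of the second row.

\subsection{The identities for $(n,2)$}

For $m\ge3$ consider the hypothesis
\begin{equation}
\label{eq:Hm}
g_{(a,b)}=0\qquad\text{for all $a\ge b$ with $2\le b<m$.}
\end{equation}
Define
$$
R(z)=\sum_{a\ge m}g_{(a,m)}z^a,
\qquad
\cL=h_m(\tp)-z^{-1}h_{m-1}(\tp)+q_{m-1}.
$$
Here $\cL$ is an operator on the Laurent series field $K((z))$.

\begin{lemma}
\label{lem:row}
Assume (\ref{eq:Hm}). Then $\Phi$ is divisible by $(zu)^m$.
The coefficient $\rho(z)$ of $u^m$ in $\Phi(z,u)$ satisfies
$$
R(z)=w(z)\rho(z)=\cL\,w(z).
$$
\end{lemma}

\begin{demo}{Proof}
By (\ref{eq:Mac}) we have $M(z,u)=R(z)u^{m-1}+O(u^m)$.
At $u=0$ the factor $(z-u)w(z)w(u)P(z,u)$ in (\ref{eq:mult}) equals $zw(z)\ne0$.
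Hence $\Phi$ is divisible by $u^m$, and by symmetry also by $z^m$.
Comparing coefficients of $u^m$ in (\ref{eq:mult}) gives $R=w\rho$.
Comparing coefficients of $u^{m-1}$ in (\ref{eq:linear}) gives $R=\cL w$.
\end{demo}

The next lemma is the main consequence of condition (A).

\begin{lemma}
\label{lem:cocycle}
If $\Phi$ is divisible by $(zu)^3$, then $\partial_1\Phi=0$,
and $(T_v-1)\Phi(z,u)$ is symmetric in $z,u,v$.
\end{lemma}

\begin{demo}{Proof}
We compute in the fraction field of $K[[z,u,v]]$.
Put $V(z)=q(z)-1/z$, so that
$$
V(z)-V(u)=\frac{z-u}{zu}P(z,u).
$$
Applying $\partial_1$ to $Q(z,v)=\Phi(z,v)+\log P(z,v)$ gives
$$
(T_v-1)V(z)=\partial_1\Phi(z,v)+\frac{\partial_1V(z)-\partial_1V(v)}{V(z)-V(v)} .
$$
Subtract the same equation with $u$ in place of $z$, and divide by $V(z)-V(u)$.
The result is
$$
\frac{T_vP(z,u)}{P(z,u)}=Y+\frac{\partial_1\Phi(z,v)-\partial_1\Phi(u,v)}{V(z)-V(u)},
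$$
where
$$
Y=1+\sum_{\text{cyclic}}\frac{\partial_1V(z)}{(V(z)-V(u))(V(z)-V(v))}.
$$
The sum runs over the three cyclic permutations of $(z,u,v)$, and $Y$ is symmetric in these variables.

Put $X=\exp\big((T_v-1)Q(z,u)\big)$.
It is also symmetric in $z,u,v$, because $Q$ is symmetric and $(T_v-1)Q(z,u)=(T_v-1)(T_u-1)\log w(z)$.
We have shown that
\begin{equation}
\label{eq:X}
X=e^{(T_v-1)\Phi(z,u)}\left(Y+\frac{\partial_1\Phi(z,v)-\partial_1\Phi(u,v)}{V(z)-V(u)}\right).
\end{equation}
Exchange $u$ and $v$ in (\ref{eq:X}), and expand in powers of $v$ over the fraction field of $K[[z,u]]$.
By assumption $\Phi(z,v)$ and $\Phi(v,u)$ are $O(v^3)$.
Moreover
$$
\frac1{V(z)-V(v)}=v-V(z)v^2+O(v^3),
$$
which also shows that $Y$ contains no negative powers of $v$.
Hence
$$
X-Y=\partial_1\Phi(z,u)\left(v-V(z)v^2\right)+O(v^3).
$$
The left side is symmetric in $z$ and $u$.
The coefficient of $v^2$ therefore gives $(V(z)-V(u))\,\partial_1\Phi(z,u)=0$, so $\partial_1\Phi=0$.
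Now (\ref{eq:X}) reads $e^{(T_v-1)\Phi(z,u)}=X/Y$, which proves the second assertion.
\end{demo}

\subsection{The induction step}

\begin{prop}
\label{prop:power}
Let $m\ge3$. Assume (\ref{eq:Hm}) and $g_{(m,m)}=0$.
Then $\rho(z)$ is divisible by $z^{m+1}$, and
\begin{equation}
\label{eq:power}
w(z)\rho(z)^k=\cL^{k-1}R(z)\qquad(k\ge1).
\end{equation}
\end{prop}

\begin{demo}{Proof}
Write $\Phi=\sum\Phi_{a,b}z^au^b$, so that $\rho=\sum_a\Phi_{a,m}z^a$.
By Lemma~\ref{lem:row} we have $\Phi_{c,m}=0$ for $c<m$, and $\Phi_{m,m}=g_{(m,m)}=0$.
This is the first assertion.

Lemma~\ref{lem:cocycle} gives $h_c(\tp)\Phi_{a,m}=h_a(\tp)\Phi_{c,m}$ for all $a,c\ge1$.
Hence $h_c(\tp)\rho=0$ for $1\le c\le m$.
Since $p_c$ is a polynomial in $h_1,\dots,h_c$ without constant term, it follows that
$$
\partial_1\rho=\dots=\partial_m\rho=0 .
$$
The operator $\cL$ involves only $\partial_1,\dots,\partial_m$, so it commutes with multiplication by $\rho$.
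From $\cL w=w\rho=R$ we obtain $\cL^{k-1}R=\cL^kw=w\rho^k$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:main} (ii) $\implies$ (i)}
By Corollary~\ref{cor:ideal}~(1) it is enough to prove (\ref{eq:Hm}) for every $m\ge3$.
For $m=3$ it holds by (A).
Assume it for some $m\ge3$.
Then $g_{(m,m)}=0$ by (B) and Corollary~\ref{cor:ideal}~(2), so Proposition~\ref{prop:power} applies.

Suppose that $\rho\ne0$, and let $\rho_jz^j$ be its lowest nonzero term. Then $j>m$.
Take the integer $k$ that (C) provides for the pair $(m,j)$, and compare the coefficients of $z^{jk}$ in (\ref{eq:power}).
On the left we get $\rho_j^k$.
For any series $F(z)$, the coefficient of $z^n$ in $\cL F$ depends only on
the coefficients of $z^n$ and $z^{n+1}$ in $F$.
So on the right we get a linear combination of
$$
g_{(jk,m)},\ g_{(jk+1,m)},\ \dots,\ g_{(jk+k-1,m)}
$$
and their derivatives, and all of these vanish.
Thus $\rho_j^k=0$ in the field $K$, a contradiction.

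Hence $\rho=0$ and $R=w\rho=0$.
This is (\ref{eq:Hm}) for $m+1$.
\end{demo}

\section{The number of identities}

The lower bounds in Theorem~\ref{thm:count} come from two families of series that do not solve the hierarchy.

\begin{lemma}
\label{lem:linear}
Let $m\ge2$ and $\tau=1+x_m$.
Then (\ref{eq:G}) fails exactly when $\lambda$ is $m$-balanced.
\end{lemma}

\begin{demo}{Proof}
For $\lambda\ne\emptyset$, the series $\xi_\lambda(x)$ is the coefficient of the monomial $p_m$ in $s_\lambda$.
By the Murnaghan--Nakayama rule, it is $(-1)^b/m$ if $\lambda=(a|b)$ with $a+b+1=m$, and it is zero otherwise.
Let $p(\lambda)\ge2$.
The left side of (\ref{eq:G}) is then zero,
and the matrix on the right has at most one nonzero entry in each row and column.
Its determinant is nonzero exactly when
$\{\alpha_1,\dots,\alpha_r\}=\{m-1-\beta_1,\dots,m-1-\beta_r\}$.
This says that $\lambda$ is $m$-balanced.
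\end{demo}

\begin{lemma}
\label{lem:exp}
Let $n\ge2$, and define constants $a_i$, $b_i$ by
$$
\sum_{i\ge1}\frac{a_iz^i}{i}=\log(1+z^n),
\qquad
\sum_{i\ge1}\frac{b_iz^i}{i}=\log(1+z+z^n).
$$
Then $\tau=\exp(\sum a_ix_i)+\exp(\sum b_ix_i)$ satisfies (\ref{eq:G})
for every two-row partition other than $(n,2)$, and it does not satisfy (\ref{eq:G}) for $(n,2)$.
\end{lemma}

\begin{demo}{Proof}
Put $\theta=\exp(\sum b_ix_i)/\tau$.
The shift $T_z$ multiplies the two exponentials by $1+z^n$ and $1+z+z^n$, and $b_1-a_1=1$.
Hence
$$
w(z)=1+z^n+\theta z,
\qquad
\partial_1\theta=\theta(1-\theta),
\qquad
\frac{T_zT_u\tau}{\tau}-w(z)w(u)=\theta(1-\theta)zu .
$$
Substituting into (\ref{eq:Fay}), we find $M(z,u)=\theta(1-\theta)(z^nu-zu^n)$.
The claim follows from (\ref{eq:Mac}).
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:count}}
By Proposition~\ref{prop:all}, the series in the two lemmas are not solutions.
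So a complete set contains an $m$-balanced partition for every $m\ge2$.
These partitions are distinct for distinct $m$, and they satisfy $\alpha_1+\beta_1+1\le2m-1$.
This gives the lower bound in (2).

The only $m$-balanced two-row partition is $(m,m)$.
Hence a complete set of two-row partitions contains every $(m,m)$,
and by Lemma~\ref{lem:exp} it contains every $(m,2)$.
For $n\ge3$, exactly $(n-2)+(n-3)$ of these are counted by $N_\Lambda(n)$.
This gives the lower bound in (1).

For the constructions, put $k(m,j)=2^{m+j(j-1)/2}$ and
$$
\Lambda'=\{(j\,k(m,j)+i,\ m):3\le m<j,\ 0\le i<k(m,j)\}.
$$
Order the pairs $(m,j)$ first by $j$ and then by $m$.
Along this order the numbers $k(m,j)$ are strictly increasing powers of $2$.
A pair contributes to $N_{\Lambda'}(n)$ only if $j\,k(m,j)<n$.
If $(m_n,j_n)$ is the last pair with this property, then
$$
N_{\Lambda'}(n)\le2\,k(m_n,j_n)<2n/j_n .
$$
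Since $j_n\to\infty$, we have $N_{\Lambda'}(n)=o(n)$.
By Theorem~\ref{thm:main}, the sets
$$
\Lambda'\cup\{(m,2),\ (m,m):m\ge2\}
\qquad\text{and}\qquad
\Lambda'\cup\{(m,2),\ (m,2,1^{m-2}):m\ge2\}
$$
are complete.
The largest hook lengths of $(m,2)$, $(m,m)$ and $(m,2,1^{m-2})$ are $m+1$, $m+1$ and $2m-1$.
So the two counting functions are $2n+o(n)$ and $3n/2+o(n)$.
\end{demo}

Combining the two theorems, we get an exact criterion for a large class of sets.

\begin{corollary}
Let $\Lambda$ be a set of two-row partitions satisfying (C).
For instance, $\Lambda$ may be any such set that omits only finitely many $(n,m)$ for each fixed $m\ge3$.
Then $\Lambda$ is complete if and only if it contains $(n,2)$ and $(n,n)$ for all $n\ge2$.
\end{corollary}

\begin{remark}
We do not know whether condition (C) can be dropped,
that is, whether the partitions $(n,2)$ and $(n,n)$ alone form a complete set.
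For arbitrary partitions, Theorem~\ref{thm:count} determines the optimal order of growth of $N_\Lambda(n)$,
but it leaves the optimal constant between $1/2$ and $3/2$.
\end{remark}

\section{Omitting finitely many identities}

Extend $s_\lambda\mapsto d_\lambda$ and $s_\lambda\mapsto g_\lambda$ to linear maps $d,g:S\to\cA$.
Thus $\eta=d+g$, and $g$ vanishes on the span $S^{\le1}$ of $1$ and the hook Schur functions.
Note that $p_j\in S^{\le1}$. Put
$$
\ep^{(j)}_{a,b}=g\left(p_js_{(a|b)}\right),
\qquad
\ep(z,u,v)=\sum_{j\ge1}\sum_{a,b\ge0}\ep^{(j)}_{a,b}\,z^a(-u)^bv^{j-1}.
$$

\begin{lemma}
\label{lem:syzygy}
For every $\lambda$ and $j$, the following holds in $\cA$:
\begin{equation}
\label{eq:syzygy}
\partial_jg_\lambda+\eta(p_j)g_\lambda
=g(p_js_\lambda)-\sum_{a,b}\frac{\partial d_\lambda}{\partial A_{a,b}}\,\ep^{(j)}_{a,b}.
\end{equation}
\end{lemma}

\begin{demo}{Proof}
By Lemma~\ref{lem:stable}, $\partial_j$ induces a derivation $\bar\partial_j$ of $\cA/J=\Comp[A_{a,b}]$.
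We regard this ring as a subring of $\cA$.
Reducing (\ref{eq:der}) modulo $J$ gives $\bar\partial_jd_\lambda=d(p_js_\lambda)-\eta(p_j)d_\lambda$.
Comparing this with (\ref{eq:der}), we get
$$
\partial_j\eta_\lambda=\bar\partial_jd_\lambda+g(p_js_\lambda)-\eta(p_j)g_\lambda .
$$
For a hook this reads $\partial_jA_{a,b}=\bar\partial_jA_{a,b}+\ep^{(j)}_{a,b}$.
By the chain rule,
$$
\partial_jd_\lambda=\bar\partial_jd_\lambda+\sum_{a,b}\frac{\partial d_\lambda}{\partial A_{a,b}}\,\ep^{(j)}_{a,b}.
$$
The difference of the last two displays is (\ref{eq:syzygy}).
\end{demo}

\begin{lemma}
\label{lem:diag}
We have $\ep(z,v,v)=0$ and $\ep(v,u,v)=0$.
\end{lemma}

\begin{demo}{Proof}
Let $H(z)=\sum h_nz^n$ and $B(z,u)=\sum s_{(a|b)}z^a(-u)^b$.
The Pieri rule gives
$$
(z-u)B(z,u)=\frac{H(z)}{H(u)}-1,
$$
and hence $B(v,v)=\sum_jp_jv^{j-1}$.
So $\ep(z,u,v)$ is obtained by applying $g$ to the coefficients of $B(z,u)B(v,v)$.
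On the other hand,
$$
(z-v)(v-u)B(z,v)B(v,u)=(z-u)B(z,u)-(z-v)B(z,v)-(v-u)B(v,u).
$$
The coefficients of the right side lie in $S^{\le1}$, so $g$ annihilates $B(z,v)B(v,u)$.
This product agrees with $B(z,u)B(v,v)$ both at $u=v$ and at $z=v$.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{thm:cofinite}}
A solution satisfies all the identities, by Proposition~\ref{prop:all}.
If $\tau$ is a polynomial of weight at most $N$, then both sides of (\ref{eq:G}) vanish
whenever $\alpha_1\ge N$ or $\beta_1\ge N$.
This proves the ``if'' part.

Conversely, suppose that $g_\lambda=0$ in $K$ whenever $|\lambda|>N$ and $p(\lambda)\le3$.
By the Murnaghan--Nakayama rule, multiplication by $p_j$ raises the rank of a partition by at most one.
Hence $\ep^{(j)}_{a,b}=0$ if $a\ge N$ or $b\ge N$.
For the same reason, the sum over $a,b$ in (\ref{eq:syzygy}) vanishes when $p(\lambda)=2$ and $|\lambda|>N$.
Apply this to the partition with Frobenius coordinates $\{a,a'\}$ and $\{b,b'\}$.
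If $a\ge N$ or $b\ge N$, we obtain
\begin{equation}
\label{eq:minor}
A_{a,b}\ep^{(j)}_{a',b'}-A_{a,b'}\ep^{(j)}_{a',b}-A_{a',b}\ep^{(j)}_{a,b'}+A_{a',b'}\ep^{(j)}_{a,b}=0 .
\end{equation}
The equation is trivially true when $a=a'$ or $b=b'$, so it holds for all $a'$, $b'$ and $j$.

Suppose first that $A_{a,b}=0$ whenever $a\ge N$ or $b\ge N$.
Then $h_n(\tp)\tau=e_n(\tp)\tau=0$ for $n>N$.
Expanding the two Jacobi--Trudi determinants along their first rows,
we see that $\xi_\lambda(x)=0$ unless $\lambda$ fits in the $N\times N$ square.
Hence $\tau$ is a polynomial.

Otherwise there is a nonzero $A_{a,b}$ with $a\ge N$ or $b\ge N$.
If $a\ge N$, the last two terms of (\ref{eq:minor}) vanish, and
$$
\ep^{(j)}_{a',b'}=A_{a,b'}\cdot\ep^{(j)}_{a',b}/A_{a,b}
\qquad\text{for all $a'$, $b'$, $j$.}
$$
Thus $\ep(z,u,v)=C(u)E(z,v)$ for some $E\in K[[z,v]]$,
where $C(u)=\sum_{b'}A_{a,b'}(-u)^{b'}\ne0$.
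Setting $u=v$ and using Lemma~\ref{lem:diag}, we get $E=0$.
If $b\ge N$, we obtain in the same way a factorization $\ep(z,u,v)=C(z)E(u,v)$ with $C\ne0$,
and setting $z=v$ gives $E=0$.
In both cases $\ep=0$.

Since $\partial_j\tau=\eta(p_j)\tau$, the relation (\ref{eq:syzygy}) now says that
$$
\partial_j\big(\tau\,g(f)\big)=\tau\,g(p_jf)\qquad\text{for all $f\in S$ and $j\ge1$.}
$$
Starting from $g(1)=0$, we conclude that $g$ vanishes on every monomial in the $p_j$.
Therefore all $g_\lambda$ vanish, and $\tau$ solves the KP hierarchy by Proposition~\ref{prop:all}.
\end{demo}

\begin{thebibliography}{99}

\bibitem{AvM}
M.~Adler and P.~van Moerbeke,
A matrix integral solution to two-dimensional $W_p$-gravity,
Comm. Math. Phys. {\bf 147} (1992), 25--56.

\bibitem{B}
V.~Bonzom,
Differential equations for bipartite maps with bounded face degrees,
arXiv:2608.10772.

\bibitem{DJKM}
E.~Date, M.~Jimbo, M.~Kashiwara and T.~Miwa,
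Transformation groups for soliton equations,
in {\it Nonlinear Integrable Systems: Classical Theory and Quantum Theory},
World Scientific, 1983, 39--119.

\bibitem{DN}
B.~A.~Dubrovin and S.~M.~Natanzon,
Real theta-function solutions of the Kadomtsev--Petviashvili equation,
Math. USSR Izv. {\bf 32} (1989), 269--288.

\bibitem{EH}
V.~Enolski and J.~Harnad,
Schur function expansions of KP tau functions associated to algebraic curves,
Russian Math. Surveys {\bf 66} (2011), 767--807.

\bibitem{KaPu}
S.~N.~Karp and K.~Purbhoo,
Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus,
arXiv:2309.04645.

\bibitem{Mac}
I.~G.~Macdonald,
{\it Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{NOS}
A.~Nakayashiki, S.~Okada and Y.~Shigyo,
On the expansion coefficients of KP tau function,
arXiv:1704.03659.

\bibitem{NZ}
S.~M.~Natanzon and A.~V.~Zabrodin,
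Formal solution to the KP hierarchy,
arXiv:1509.04472.

\bibitem{O}
S.~Okada,
Generalized Sylvester formulas and skew Giambelli identities,
arXiv:1704.02585.

\bibitem{SS}
M.~Sato and Y.~Sato,
Soliton equations as dynamical systems on infinite dimensional Grassmann manifold,
in {\it Nonlinear Partial Differential Equations in Applied Science},
North-Holland, 1983, 259--271.

\bibitem{T}
K.~Takasaki,
Differential Fay identities and auxiliary linear problem of integrable hierarchies,
arXiv:0710.5356.

\bibitem{TT}
K.~Takasaki and T.~Takebe,
Integrable hierarchies and dispersionless limit,
Rev. Math. Phys. {\bf 7} (1995), 743--808.

\end{thebibliography}

\end{document}
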